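\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmInt}{Theorem}
\renewcommand{\thethmInt}{\Alph{thmInt}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\MMM}{\mathfrak{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}

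\begin{document}

\title{Ulrich bundles on arbitrary cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ranks of the locally free Ulrich sheaves on every cubic hypersurface in $\PP^4$, possibly singular, reducible or non-reduced, in characteristic different from $2$. All ranks $r\geq2$ occur, except on the cubics $xq+y^3=0$, where exactly the multiples of $3$ occur, and on one cone, where only rank $2$ is missing. Whenever a rank $r$ occurs, the moduli space of stable Ulrich bundles is non-empty and smooth of dimension $r^2+1$. We also show that it is disconnected on every non-factorial complex cubic threefold with isolated singularities.
\end{abstract}

\maketitle

\section*{Introduction}

Stable Ulrich bundles on smooth cubic threefolds have been obtained from curves, through the Serre construction, and from moduli spaces of objects in derived categories. Here we obtain them by degeneration. An Ulrich bundle follows every deformation of the cubic on which it lives, so it suffices to write down a few matrices on very singular cubics. The price is that we must work on non-normal and non-reduced schemes. In return, we find the ranks of Ulrich bundles on all cubic threefolds.

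\subsection*{Ulrich bundles and degenerations}

Let $k$ be an algebraically closed field. By a \emph{cubic threefold} we mean the subscheme $Y=V(f)\subset\PP^4$ defined by \emph{any} non-zero cubic form $f$. A non-zero coherent sheaf $F$ on $Y$ is \emph{Ulrich} if
\[
H^*(Y,F)=H^*(Y,F(-1))=H^*(Y,F(-2))=0.
\]
This is the normalization used in \cite{LMS}. An \emph{Ulrich bundle} is an Ulrich sheaf which is locally free over $\O_Y$. We write $\MMM_r(Y)$ for the moduli space of stable Ulrich bundles of rank $r$.

For $Y$ smooth and $k=\CC$, Lahoz, Macr\`i and Stellari proved that $\MMM_r(Y)$ is non-empty and smooth of dimension $r^2+1$ for all $r\geq2$ \cite[Thm.~B]{LMS}. Feyzbakhsh and Pertusi then proved that it is irreducible \cite[Thm.~1.4]{FP}. We ask what becomes of these statements when no assumption is made on $Y$.

The starting point is that $\Ext^2(F,F)=0$ for every Ulrich bundle on every cubic threefold. Thus the forms $f$ for which $\MMM_r(V(f))\neq\emptyset$ make up an open $\mathrm{GL}_5$-invariant set, and we have to find the smallest orbits in it.

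\subsection*{Results}

We call $f$ \emph{inflected} if its restriction to some hyperplane is the cube of a linear form, possibly zero. Equivalently, $f=xq+y^3$ with $x,y$ linear and $q$ quadratic. Reducible forms are inflected, while a general inflected cubic is normal and singular along a conic.

\begin{thmInt}\label{thm:A}
Assume $\operatorname{char}k\neq2$, let $Y=V(f)$ be any cubic threefold, and let $r\geq1$. Then $Y$ carries an Ulrich bundle of rank $r$ if and only if
\begin{itemize}
\item[{\rm(i)}] $r$ is divisible by $3$, when $f$ is inflected;
\item[{\rm(ii)}] $r\geq3$, when $f=x^2z+y^2w$ in suitable coordinates $v,x,y,z,w$;
\item[{\rm(iii)}] $r\geq2$, in all other cases.
\end{itemize}
For each such $r$, the space $\MMM_r(Y)$ is non-empty and smooth of pure dimension $r^2+1$. If $Y$ has at most isolated singularities, this last conclusion holds for all $r\geq2$ in every characteristic.
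\end{thmInt}

In particular, in characteristic $\neq2$, the cube of any non-zero cubic form $f$ in five variables is the determinant of a $9\times9$ matrix of linear forms having rank exactly $6$ at all points of $V(f)$. This comes from a single $\mathrm{Sp}_4$-equivariant matrix for $f=x^3$ (Proposition \ref{prop:rank3}). The proof of Theorem \ref{thm:A} does not use the smooth case.

Irreducibility survives for the total space of the family, but not for its fibres.

\begin{thmInt}\label{thm:B}
Let $k=\CC$ and $r\geq2$.
\begin{itemize}
\item[{\rm(i)}] The stack of pairs $(f,F)$, with $F$ a stable Ulrich bundle of rank $r$ on $V(f)$, is irreducible, and it is smooth over the space of non-zero cubic forms.
\item[{\rm(ii)}] If $Y$ has isolated singularities and is not factorial, then $\MMM_r(Y)$ is disconnected.
\end{itemize}
\end{thmInt}

Part (ii) applies, for instance, to a general cubic containing a plane, whose singularities are four nodes. We leave two questions open. We do not know whether $\MMM_r(Y)$ is irreducible for all singular factorial $Y$, and we do not classify the ranks in characteristic $2$ when the singular locus has positive dimension.

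\subsection*{Related works}

Rank $2$ Ulrich bundles on smooth cubic threefolds were studied in \cite{MT,Dr,Be}. Casanellas and Hartshorne treated all ranks on a general cubic, using a computer calculation of Gei{\ss} and Schreyer in rank $3$ \cite{CH}. The theorem of \cite{LMS} was extended to smooth del Pezzo threefolds in \cite{CFK}, and irreducibility was extended to all moduli spaces in the Kuznetsov component of a smooth cubic in \cite{LLPZ}.

Ulrich sheaves, not necessarily locally free, exist on all hypersurfaces \cite{HUB}. The closest work on singular cubic threefolds is that of Comaschi \cite{Co}, whose main theorem is that they are all Pfaffian. It is also stated in \cite[Sect.~2]{Co} that a normal cubic threefold without triple points has a locally free Ulrich sheaf of rank $2$. By Theorem \ref{thm:A}, this holds exactly when the cubic is not inflected (see Remark \ref{rem:Comaschi}).

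Three of our tools adapt known ideas. Lemma \ref{lem:sum} is a version of the deformation argument in \cite[Thm.~5.7]{CH}. Deforming extensions by ideal sheaves of lines, as in Lemma \ref{lem:line}, is done on smooth threefolds in \cite{LMS,CFK}. The case division in Lemma \ref{lem:forms} is the one used in the classification of singular cubic surfaces \cite{BW}.

\subsection*{Plan of the paper}

Section \ref{sec:general} contains the deformation theory and two ways of raising the rank. In Section \ref{sec:ranks} we construct bundles of rank $3$ and $2$ on some degenerate cubics, find the obstructions, and prove Theorem \ref{thm:A} in characteristic $\neq2$. Section \ref{sec:isolated} deals with isolated singularities and proves the last assertion of Theorem \ref{thm:A} together with Theorem \ref{thm:B}.

\subsection*{Notation}

We denote by $H$ the hyperplane class and by $Y_\reg$ the smooth locus of $Y$. A sheaf is \emph{acyclic} if all its cohomology groups vanish. Stability means Gieseker stability of pure sheaves, for which we refer to \cite{HL}; see \cite{La} for moduli spaces in positive characteristic. Ext groups are computed on $Y$. The characteristic is arbitrary unless we say otherwise.

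\section{Ulrich bundles on a singular cubic}\label{sec:general}

In this section $Y$ is any cubic threefold. We show that its Ulrich bundles are unobstructed, and we use this to move them to other cubics and to raise their rank.

\subsection{Basic properties}\label{subsec:basic}

Let $\pi\colon Y\to\PP^3$ be the projection from a point outside $Y$. By \cite[Prop.~2.1]{ESW}, a sheaf $F$ on $Y$ is Ulrich if and only if $\pi_*F\cong\O_{\PP^3}(-1)^{\oplus m}$ for some $m>0$, if and only if it has a resolution
\begin{equation}\label{eqn:res}
0\to\O_{\PP^4}(-2)^{\oplus m}\xrightarrow{\ M\ }\O_{\PP^4}(-1)^{\oplus m}\to F\to0.
\end{equation}
Then $F(1)$ is globally generated and $\chi(F(t))=m\binom{t+2}{3}$. Moreover $F$ is maximal Cohen--Macaulay, hence locally free on $Y_\reg$. For an Ulrich bundle of rank $r$ we have $m=3r$.

Since $\pi_*F$ is polystable, $F$ is semistable. A non-zero proper subsheaf with the same reduced Hilbert polynomial has direct image $I\otimes\O_{\PP^3}(-1)$ for a subspace $I\subset k^m$, so both this subsheaf and its quotient are Ulrich. Thus $F$ is stable if and only if it has no proper Ulrich subsheaf.

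\begin{lem}\label{lem:basic}
Let $F$ and $F'$ be Ulrich bundles of ranks $r$ and $r'$.
\begin{itemize}
\item[{\rm(i)}] The dual $F^\vee$ is Ulrich, $\det F\cong\O_Y$, and $r\geq2$. On any line in $Y$, the summands of $F$ have degree $-1$, $0$ or $1$.
\item[{\rm(ii)}] We have $\Ext^i(F,F')=0$ for $i\geq2$, and $\chi(F,F')=-rr'$.
\end{itemize}
\end{lem}

\begin{proof}
As $\omega_Y\cong\O_Y(-2)$, Serre duality shows that $F^\vee$ is Ulrich. Every hypersurface in $\PP^4$ has Picard group $\ZZ H$ \cite[Exp.~XII, Cor.~3.7]{SGA2}. The polynomials $\chi(F(t))$ and $r\chi(\O_Y(t))$ have the same coefficient of $t^2$, so Riemann--Roch \cite[Cor.~18.3.1]{Fu} gives $\det F\cong\O_Y$. Since $\O_Y$ is not acyclic, $r\neq1$. The bound on the splitting type holds because $F(1)$ and $F^\vee(1)$ are globally generated.

Restricting the resolution \eqref{eqn:res} of $F'$ to $Y$, we get
\[
0\to F'(-3)\to\O_Y(-2)^{\oplus3r'}\to\O_Y(-1)^{\oplus3r'}\to F'\to0.
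\]
After tensoring with $F^\vee$, the middle terms are acyclic. Hence $H^i(F^\vee\otimes F')\cong H^{i+2}(F^\vee\otimes F'(-3))$, which vanishes for $i\geq2$. Finally, $(\ch F^\vee-r)(\ch F'-r')=0$, since both factors start in degree $2$. Therefore
\[
\chi(F,F')=r'\chi(F^\vee)+r\chi(F')-rr'\chi(\O_Y)=-rr'.\qedhere
\]
\end{proof}

By \cite[Cor.~4.5.2]{HL} we deduce the following.

\begin{cor}\label{cor:smooth}
If $\MMM_r(Y)$ is non-empty, it is smooth of pure dimension $r^2+1$.
\end{cor}

\subsection{Degenerations}

Let $\U_r$ be the stack of pairs $(f,F)$, where $f$ is a non-zero cubic form and $F$ is an Ulrich bundle of rank $r$ on $V(f)$. It is open in the stack of vector bundles on the fibres of the universal cubic. The stable bundles form an open substack $\U_r^s$, by \cite[Prop.~2.3.1]{HL}.

We say that $f$ \emph{degenerates} to $g$ if $g\neq0$ lies in the closure of $\mathrm{GL}_5\cdot f$. For example, after assigning weights to the variables, $f$ degenerates to its part of lowest weight. In particular, $f$ degenerates to any non-zero restriction to a linear subspace, regarded again as a form in five variables.

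\begin{prop}\label{prop:open}
The stack $\U_r$ is smooth over the space of non-zero cubic forms, so $\U_r$ and $\U_r^s$ have open images. If $f$ degenerates to $g$ and $\MMM_r(V(g))\neq\emptyset$, then $\MMM_r(V(f))\neq\emptyset$.
\end{prop}

\begin{proof}
The obstruction to extending a vector bundle $F$ over a small extension of the base lies in $H^2(F^\vee\otimes F)$, which vanishes by Lemma \ref{lem:basic}. The last claim follows because the image of $\U_r^s$ is open and $\mathrm{GL}_5$-invariant.
\end{proof}

\subsection{Raising the rank}

Let $E$ be a vector bundle on $Y$ with $\Ext^2(E,E)=0$ and Hilbert polynomial $m\binom{t+2}{3}$. There is a family of bundles $(E_b)_{b\in B}$ over a smooth irreducible variety, with $E_0=E$ and with surjective Kodaira--Spencer map at $0$. We call it a \emph{complete family} for $E$. We denote by $Q\to B$ the relative Quot scheme of quotients with Hilbert polynomial $j\binom{t+2}{3}$, for $0<j<m$. It is proper over $B$, and an Ulrich bundle $E_b$ is stable exactly when $b$ is not in its image.

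\begin{lem}\label{lem:sum}
If $F_1$ and $F_2$ are stable Ulrich bundles, then $F_1\oplus F_2$ deforms to a stable Ulrich bundle.
\end{lem}

\begin{proof}
By Corollary \ref{cor:smooth}, we can deform $F_2$ and assume $F_1\not\cong F_2$. Take a complete family of Ulrich bundles for $F_1\oplus F_2$. The fibre of $Q$ over $0$ consists of the two projections. At the projection $\xi$ onto $F_j$, with kernel $F_i$, there is an exact sequence \cite[Prop.~2.2.7]{HL}
\[
0=\Hom(F_i,F_j)\to T_\xi Q\to T_0B\to\Ext^1(F_i,F_j).
\]
The last map is a component of the Kodaira--Spencer map, so it is onto, and its target is non-zero by Lemma \ref{lem:basic}. Hence $\dim_\xi Q<\dim B$ at both points. As $Q\to B$ is proper, it is not surjective.
\end{proof}

Suppose now that $l\subset Y_\reg$ is a line. Then $Y$ is integral, because $V(xq)$ is singular along $V(x,q)$, which meets every curve in $V(xq)$. The normal bundle $N$ of $l$ in $Y$ has degree $0$ and embeds in $\O_l(1)^{\oplus3}$. So it is $\O_l^{\oplus2}$ or $\O_l(1)\oplus\O_l(-1)$, and $H^1(N)=0$.

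\begin{lem}\label{lem:line}
Let $l\subset Y_\reg$ be a line, and let $F$ be a stable Ulrich bundle of rank $r$ such that $F|_l$ has a summand $\O_l$. Then some extension of $\I_l$ by $F$ deforms to a stable Ulrich bundle $F'$ of rank $r+1$, with
\[
h^0(F'|_l(-1))\leq h^0(F|_l(-1))+1.
\]
\end{lem}

\begin{proof}
Write $F|_l=\O_l\oplus G$.

\medskip
\noindent{\bf Step 1:} {\em A locally free extension.}
Since $F$ is acyclic and $\det N\cong\O_l$, we have
\[
\Ext^i(\I_l,F)\cong\Ext^{i+1}(\O_l,F)\cong H^{i-1}(F|_l).
\]
Thus $\Ext^2(\I_l,F)=0$, and the section $s$ spanning the summand $\O_l$ gives a non-split extension
\[
0\to F\to E\to\I_l\to0.
\]
The connecting map $F^\vee\to\mathcal{E}xt^1(\I_l,\O_Y)\cong\O_l$ is contraction with $s$, hence surjective. As $E$ has local projective dimension at most $1$, it is locally free. Similarly, the map $\mathcal{T}or_1(\I_l,\O_l)\cong\O_l\to F|_l$ is $s$, which gives
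\begin{equation}\label{eqn:restr}
0\to G\to E|_l\to N^\vee\to0.
\end{equation}
In particular $H^1(E^\vee|_l)=0$.

\medskip
\noindent{\bf Step 2:} {\em Deformation to an Ulrich bundle.}
Since $F^\vee$ is acyclic, $\Ext^i(E,\O_Y)\cong\Ext^i(\I_l,\O_Y)$. This is one-dimensional for $i=0,1$ and zero otherwise. From $H^1(E^\vee|_l)=0$ we deduce that $\Ext^2(E,\I_l)=0$ and that $\Ext^1(E,\I_l)\to\Ext^1(E,\O_Y)$ is onto. Moreover $\Ext^2(E,F)=0$, by Step 1 and Lemma \ref{lem:basic}. It follows that $\Ext^2(E,E)=0$, and that composition with $E\to\I_l\subset\O_Y$ gives a surjection
\begin{equation}\label{eqn:onto}
\Ext^1(E,E)\to\Ext^1(E,\O_Y)\cong k.
\end{equation}

Take a complete family for $E$. Near $0$, the cohomology of $E_b^\vee$ is computed by a complex $h\colon\O_B\to\O_B$. Up to a scalar, $dh_0$ is the Kodaira--Spencer map followed by \eqref{eqn:onto}. So $h\neq0$, and for general $b$ the bundle $E_b^\vee$ is acyclic. By Serre duality, so is $E_b(-2)$. The sheaves $\I_l$ and $\I_l(-1)$ are acyclic, hence so are $E$ and $E(-1)$, and also $E_b$ and $E_b(-1)$. Thus $F':=E_b$ is Ulrich. The inequality follows from \eqref{eqn:restr} by semicontinuity.

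\medskip
\noindent{\bf Step 3:} {\em Stability.}
The sheaves $F$ and $\I_l$ are stable with the same reduced Hilbert polynomial, and the extension does not split. So the only point of $Q$ over $0$ is $E\to\I_l$. This quotient is invertible along the singular locus of $Y$. By flatness and properness, after shrinking $B$, all quotients in $Q$ have rank $1$ and are invertible along the singular locus. If $E_b$ is Ulrich, such a quotient of $E_b$ is Ulrich, hence also invertible on $Y_\reg$. There are no Ulrich line bundles, so $E_b$ is stable.
\end{proof}

\section{The ranks of Ulrich bundles}\label{sec:ranks}

We now prove the classification. Besides $x^3$ and the cones over surfaces containing a conic, three forms play a role:
\[
g_0=x^2z+y^2w,\qquad g_1=x^2z+xyv+y^2w,\qquad g_2=z(wx-y^2)+x^2y.
\]
The first is the exception in Theorem \ref{thm:A}(ii), and the second defines the Perazzo cubic. Sections \ref{subsec:rank3} and \ref{subsec:rank2} contain the constructions and Section \ref{subsec:obstr} the obstructions. In Section \ref{subsec:forms} we show that these examples account for all cubic forms.

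\subsection{Rank three}\label{subsec:rank3}

\begin{prop}\label{prop:rank3}
Assume $\operatorname{char}k\neq2$. For every cubic threefold $Y$ and every line $l\subset Y$, there is a stable Ulrich bundle of rank $3$ on $Y$ which is trivial on $l$.
\end{prop}

\begin{proof}
We first treat the triple hyperplane.

\medskip
\noindent{\bf Step 1:} {\em A space of nilpotent matrices.}
Let $(V,\omega)$ be a symplectic vector space of dimension $4$. An endomorphism $\varphi$ of $V$ is self-adjoint when the form $\omega(\varphi\,\cdot,\cdot)$ is alternating. Let $W$ be the $5$-dimensional space of traceless self-adjoint endomorphisms. For $u,a\in V$, define $u*a\in W$ by
\[
(u*a)(b)=\omega(u,b)a-\omega(a,b)u-\tfrac12\omega(u,a)b.
\]
This gives a surjection $\wedge^2V\to W$, whose kernel is spanned by a bivector of rank $4$. Hence $u*a=0$ if and only if $u\wedge a=0$. Note that
\begin{equation}\label{eqn:star}
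(u*a)(u)=\tfrac12\omega(u,a)u.
\end{equation}
For $u\neq0$, the space $W\oplus k\cdot\mathrm{id}$ of all self-adjoint endomorphisms maps $u$ onto $u^\perp$. By \eqref{eqn:star} we have $u\in Wu$, so $Wu=u^\perp$.

Define an endomorphism of $V\oplus W$, linear in $u$, by
\[
T_u(a,\varphi)=(\varphi u,\ u*a).
\]
Then
\begin{equation}\label{eqn:square}
T_u^2(a,\varphi)=\bigl(\tfrac12\omega(u,a)u,\ u*\varphi u\bigr),\qquad T_u^3=0.
\end{equation}
For $u\neq0$, the image of $T_u^2$ is $ku\oplus(u*u^\perp)$, of dimension $3$. So $T_u$ has three Jordan blocks of size $3$.

\medskip
\noindent{\bf Step 2:} {\em The bundle.}
Use coordinates $(x,u)\in k\oplus V$ on $\PP^4$, and define $F$ by \eqref{eqn:res} with $M=x-T_u$. As $T_u^3=0$, this is an Ulrich sheaf on $Y_0=V(x^3)$. Projecting from $(1,0)$, we have $\pi_*F=(V\oplus W)\otimes\O_{\PP^3}(-1)$, with $x$ acting by $T_u$. All fibres of $F$ have dimension $3$, so locally there is a surjection $\O_{Y_0}^{\oplus3}\to F$. Both sides are locally free of rank $9$ over $\PP^3$, so it is an isomorphism. Hence $F$ is an Ulrich bundle of rank $3$.

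On the hyperplane $\PP(V)=V(x)$, the map $T^2$ identifies $F|_{\PP(V)}=\coker T$ with a subbundle of $(V\oplus W)\otimes\O(1)$. By Step 1, this subbundle is the sum of $\O$ and the null correlation bundle, whose fibres are $u^\perp/ku$. If $U\subset V$ is a non-isotropic plane, the latter restricts to $U^\perp\otimes\O$ on $\PP(U)$. Thus $F$ is trivial on the non-isotropic lines of $\PP(V)$.

\medskip
\noindent{\bf Step 3:} {\em Stability.}
By Section \ref{subsec:basic}, we must exclude a subspace $0\neq I\subsetneq V\oplus W$ invariant under all the $T_u$. Such subspaces form a projective variety on which $\mathrm{Sp}(V)$ acts. If it is non-empty, it contains a point $I$ fixed by a maximal torus. The torus contains $-\mathrm{id}$, which acts as $-1$ on $V$ and as $1$ on $W$. Hence $I=I_V\oplus I_W$. If $I_W\neq0$, applying the $T_u$ shows that $I_V\neq0$. So there is $0\neq a\in I_V$, and by \eqref{eqn:square} the space $I_V$ contains all $u$ with $\omega(u,a)\neq0$. Therefore $I_V=V$, and then $I_W=W$, a contradiction.

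\medskip
\noindent{\bf Step 4:} {\em Arbitrary cubics.}
Given $l\subset Y=V(f)$, choose coordinates with $f(1,0)\neq0$ and $l\subset V(x)$, and choose $\omega$ so that $l$ is not isotropic. The cubics $Y_\eps=V(f(x,\eps u))$ all contain $l$. We have $(Y_\eps,l)\cong(Y,l)$ for $\eps\neq0$, and $Y_0=V(x^3)$. Triviality on $l$ is an open condition, so we conclude by Proposition \ref{prop:open}.
\end{proof}

\subsection{Rank two}\label{subsec:rank2}

We use Pfaffian representations, as in \cite{Be}, with the following criterion.

\begin{lem}\label{lem:Pf}
Let $M$ be an alternating $6\times6$ matrix of linear forms such that $f=\Pf M$ is irreducible. Assume that
\begin{itemize}
\item[{\rm(a)}] $M(p)$ has rank at least $4$ at every singular point $p$ of $Y=V(f)$;
\item[{\rm(b)}] no $3$-dimensional subspace of $k^6$ is isotropic for all $M(p)$, $p\in\PP^4$.
\end{itemize}
Then the sheaf $F$ defined by \eqref{eqn:res} is a stable Ulrich bundle of rank $2$ on $Y$.
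\end{lem}

\begin{proof}
The Pfaffian adjugate $M^\#$ is an alternating matrix of quadrics with $MM^\#=M^\#M=f\cdot\mathrm{id}$. So $F$ is an Ulrich sheaf of rank $2$ on the integral scheme $Y$. It is locally free on $Y_\reg$, and by (a) its remaining fibres have dimension $2$. Hence it is locally free.

If $F$ is not stable, it has an Ulrich subsheaf $F_1$ of rank $1$, and $J=H^0(F_1(1))$ is a $3$-dimensional subspace of $H^0(F(1))=k^6$. The matrix $M^\#$ induces an alternating form $F(1)\otimes F(1)\to\O_Y(2)$, which vanishes on $F_1(1)$. Thus the quadrics $a^tM^\#b$, for $a,b\in J$, vanish on $Y$, and so they are zero. For $p\notin Y$, this says that $J$ is Lagrangian for $M(p)^{-1}$. Its annihilator is then Lagrangian for $M(p)$, contradicting (b).
\end{proof}

\begin{prop}\label{prop:rank2}
There is a stable Ulrich bundle of rank $2$ on each of the following:
\begin{itemize}
\item[{\rm(1)}] the cone over a cubic surface $S$ containing a smooth conic $\gamma\subset S_\reg$;
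\item[{\rm(2)}] $V(g_2)$;
\item[{\rm(3)}] $V(g_1)$, if $\operatorname{char}k\neq2$.
\end{itemize}
\end{prop}

\begin{proof}
All these cubics are integral, and we apply Lemma \ref{lem:Pf}. In the first two cases we take
\[
M=\begin{pmatrix}A&b_1&b_2\\-b_1^t&0&0\\-b_2^t&0&0\end{pmatrix},
\]
where $A$ is alternating of size $4$ and $b_1,b_2$ are columns of linear forms in $x,y,z,w$. If $p_{ij}=b_{1i}b_{2j}-b_{1j}b_{2i}$, then
\[
\pm\Pf M=A_{12}p_{34}-A_{13}p_{24}+A_{14}p_{23}+A_{23}p_{14}-A_{24}p_{13}+A_{34}p_{12}.
\]
Up to sign, the $p_{ij}$ are $4\times4$ Pfaffians of $M$. In both cases $A$ will be invertible at the vertex $o=V(x,y,z,w)$, so that $M(o)$ has kernel $K=\langle e_5,e_6\rangle$. A $3$-dimensional isotropic subspace $I$ must then contain a non-zero vector $\lambda e_5+\mu e_6$. Its image in $k^6/K$ consists of linear relations among the entries of $\lambda b_1+\mu b_2$.

\medskip
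\noindent{\bf Case 1:} {\em The cone over $S$.}
Let $\gamma=V(w,xz-y^2)\subset\PP^3$, and take
\[
b_1=(w,0,x,y)^t,\qquad b_2=(0,w,y,z)^t.
\]
Then $(p_{12},p_{13},p_{14},p_{23},p_{24},p_{34})=(w^2,wy,wz,-wx,-wy,xz-y^2)$. Every cubic containing $\gamma$ lies in the ideal of these quadrics. So we can choose $A$, with entries in $x,y,z,w$, such that $\Pf M$ is the equation of $S$. Now add $v$ to both $A_{13}$ and $A_{24}$. This does not change the Pfaffian, and it makes $A(o)$ invertible. The other singular points of the cone lie over $S\setminus\gamma$, where some $p_{ij}$ is non-zero. This proves (a).

The entries of $\lambda b_1+\mu b_2$ span a space of dimension $3$. So the image of $I$ in $k^6/K$ has dimension at most $1$, and $K\subset I$. This image is then a non-zero relation for both $b_1$ and $b_2$, and there is none. This proves (b). We denote the resulting bundle by $F_\gamma$.

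\medskip
\noindent{\bf Case 2:} {\em The form $g_2$.}
Take
\[
b_1=(y,w,0,0)^t,\qquad b_2=(-z,x,y,w)^t,
\]
with $A_{12}=A_{13}=0$, $A_{14}=-A_{23}=v$, $A_{24}=z$ and $A_{34}=x$. In the same order as before, the minors are $(xy+zw,y^2,yw,yw,w^2,0)$, so $\Pf M=\pm g_2$. At a point where $M$ has rank at most $2$ we get $y=w=0$. The Pfaffians with indices $2346$, $1246$ and $1234$ then equal $x^2$, $-vx-z^2$ and $-v^2$, and they have no common zero. This proves (a).

If $\mu\neq0$, the entries of $\lambda b_1+\mu b_2$ are independent, which would force $I\subset K$. So $e_5\in I\subset\langle e_3,e_4,e_5,e_6\rangle$, and $I$ meets $\langle e_3,e_4,e_6\rangle$ in a plane. But $(M_{34},M_{36},M_{46})=(x,y,w)$, so the $M(p)$ induce all alternating forms on $\langle e_3,e_4,e_6\rangle$. No plane is isotropic for all of them, and (b) follows.

\medskip
\noindent{\bf Case 3:} {\em The form $g_1$.}
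For a vector $a$ with three entries, let $[a]$ be the alternating matrix of the cross product with $a$. Take
\[
M=\begin{pmatrix}[b]&[a]\\ {[a]}&[c]\end{pmatrix},\qquad a=(z,v,w),\quad b=(-y,x,0),\quad c=(0,y,-x).
\]
Up to sign, $\Pf M=\det(a,b,c)=g_1$. The singular locus is the plane $x=y=0$, where $b=c=0$ and $M$ has rank $4$.

Let $I\subset k^3\oplus k^3$ be isotropic of dimension $3$. Using the points with $x=y=0$, we get
\[
s\wedge t'+t\wedge s'=0\qquad\text{for all }(s,t),(s',t')\in I.
\]
Suppose that $I$ contains some $(0,t)\neq0$. Then every $s'$ is proportional to $t$, so $I\cap(0\oplus k^3)$ has dimension at least $2$, and therefore every $s'$ is zero. Otherwise $I$ is the graph of an endomorphism $\varphi$ of $k^3$ which acts by zero, as a derivation, on $\wedge^2k^3$. This action is $\operatorname{tr}(\varphi)-\varphi^t$, so $\varphi=0$ in characteristic $\neq2$. Thus $I$ is one of the two summands. Neither is isotropic, since $b$ and $c$ are not identically zero.
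\end{proof}

\subsection{Obstructions}\label{subsec:obstr}

Let $F$ be an Ulrich bundle and suppose that a hyperplane section $S$ of $Y$ is a sum of three planes $\Pi_0+\Pi_1+\Pi_2$, not necessarily distinct. Then $\O_S$ has a filtration with factors $\O_{\Pi_j}(-j)$. As $F$ is locally free and $\chi(F|_S)=\chi(F)-\chi(F(-1))=0$, we obtain
\begin{equation}\label{eqn:planes}
\chi(F|_{\Pi_0})+\chi(F|_{\Pi_1}(-1))+\chi(F|_{\Pi_2}(-2))=0.
\end{equation}

\begin{prop}\label{prop:div}
If $f$ is inflected, the rank $r$ of any Ulrich bundle $F$ on $V(f)$ is divisible by $3$.
\end{prop}

\begin{proof}
Write $f=xq+y^3$. Since $\U_r$ has open image, we can perturb $x$ and $y$ and assume that they are independent. The hyperplane $x=0$ then cuts out a triple plane $3\Pi$. The polynomial $P(t)=\chi(F|_\Pi(t))$ is integer-valued and has second difference $r$. By \eqref{eqn:planes},
\[
0=P(0)+P(-1)+P(-2)=3P(-1)+r.\qedhere
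\]
\end{proof}

\begin{rem}\label{rem:Comaschi}
The complex cubic $x(x^2+v^2+z^2+w^2)+y^3=0$ is singular exactly along a conic and is not a cone. So it is normal without triple points, and yet it has no Ulrich bundle of rank $2$. This corrects the statement from \cite[Sect.~2]{Co} recalled in the introduction. It does not conflict with the existence of Pfaffian representations, whose cokernels need not be locally free.
\end{rem}

\begin{lem}\label{lem:plane}
Let $F$ be an Ulrich bundle of rank $2$, let $\Pi\subset Y$ be a plane, and let $o\in\Pi$. If $c_2(F|_\Pi)=0$, or if $F$ is trivial on all lines in $\Pi$ through $o$, then $F|_\Pi$ is trivial.
\end{lem}

\begin{proof}
Put $G=F|_\Pi\cong G^\vee$, and suppose $c_2(G)=0$. As $G(1)$ is globally generated, a non-zero map $G(1)\to\O_\Pi$ would split and give $c_2(G)=-1$. Hence $H^0(G(-1))=0$, and so $H^2(G)=0$. Since $\chi(G)=2$, there is a non-zero section. Its zero scheme is finite of length $c_2(G)=0$, so $G$ is trivial.

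In the second case, the pull-back of $G$ to the blow-up of $\Pi$ at $o$ is trivial on the fibres of the ruling, so it comes from a bundle on $\PP^1$. Restricting to the exceptional section shows that this bundle is trivial.
\end{proof}

\begin{prop}\label{prop:g0}
There is no Ulrich bundle of rank $2$ on $V(g_0)$.
\end{prop}

\begin{proof}
Suppose $F$ is one. Let $n_1,n_2,n_3$ be its second Chern numbers on the planes $V(x,w)$, $V(x,y)$, $V(z,w)$. Applying \eqref{eqn:planes} to the hyperplanes $x=0$ and $w=0$ gives
\[
n_1+2n_2=2,\qquad 2n_1+n_3=2.
\]
Since $F(1)$ is globally generated, $n_i+1\geq0$. So $n_1$ is even and $-1\leq n_1\leq\frac32$, which forces $n_1=0$ and $n_2=1$.

The planes $V(tx-sy,\ s^2z+t^2w)$, for $(s:t)\in\PP^1$, lie in $V(g_0)$ and include $V(x,w)$. By Lemma \ref{lem:plane}, $F$ is trivial on each of them. They cut out on $V(x,y)$ all the lines through the vertex $V(x,y,z,w)$. By Lemma \ref{lem:plane} again, $F$ is trivial on $V(x,y)$, contradicting $n_2=1$.
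\end{proof}

\subsection{Degenerations of cubic forms}\label{subsec:forms}

For the rest of Section \ref{sec:ranks} we assume $\operatorname{char}k\neq2$.

\begin{lem}\label{lem:forms}
If $f$ is not inflected, then $V(f)$ contains a line in its smooth locus, or $f$ degenerates to $g_2$.
\end{lem}

\begin{proof}
A line in the smooth locus has $H^1(N)=0$, so it deforms with the cubic. It is therefore enough to prove the conclusion for some degeneration of $f$.

The inflected forms are the union of the linear spaces $(x,y^3)_3$ over the projective variety of flags $V(x,y)\subset V(x)$, so they form a closed set. Since smooth plane cubics have flexes, this set contains all forms in three variables. Thus, if we write $f$ in the least possible number $n$ of variables, $n$ is $4$ or $5$, and the hypersurface $X\subset\PP^{n-1}$ defined by $f$ has no triple point. If $X$ is smooth, any line on it will do. Otherwise
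\[
f=x_0q(x_1,\ldots,x_{n-1})+c(x_1,\ldots,x_{n-1}),\qquad q\neq0.
\]

\medskip
\noindent{\bf Case 1:} {\em $q$ has rank at least $3$.}
The quadric $V(q)\subset\PP^{n-2}$ is normal, with torsion-free class group. As $f$ is irreducible, $c$ cuts out a divisor on it. If this divisor were $3D$, then $D$ would be a hyperplane section. So $c$ would be a cube modulo $q$, and $f$ would be inflected. Hence some component has multiplicity $j\in\{1,2,4,5\}$.

Cutting with a general plane if $n=5$, we degenerate $f$ to $z(wx-y^2)+c(x,y,w)$, where $c(1,t,t^2)$ vanishes to order exactly $j$ at $t=0$. After changing $z$, we may assume that $c$ is a combination of
\[
x^3,\ x^2y,\ xy^2,\ y^3,\ y^2w,\ yw^2,\ w^3.
\]
Give $x,y,w,z$ the weights $0,1,2,j-2$, and take the part of lowest weight. Up to rescaling and exchanging $x$ with $w$, it is $g_2$ or $z(wx-y^2)+xy^2$. The second cubic is smooth along the line $v=w=x-z=0$.

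\medskip
In the remaining cases $q=x_1x_2$ or $q=x_1^2$. If $x_i$ divides $q$, then $c|_{x_i=0}=f|_{x_i=0}$ is not a cube. When $n=5$, this stays true after replacing $x_4$ by a general linear form in $x_1,x_2,x_3$. So we may assume that $c=c(x_1,x_2,x_3)$ and that these binary cubics are not cubes. Each of them then has a simple root.

\medskip
\noindent{\bf Case 2:} {\em $q=x_1x_2$.}
Suppose first that $c|_{x_1=0}$ and $c|_{x_2=0}$ both have a simple root different from $(0:0:1)$. Choose $x_3$ vanishing at these two roots. After changing $x_0$, we have $f=x_0x_1x_2+x_3q'$, where $q'$ vanishes at neither $(1:0:0)$ nor $(0:1:0)$. The surface $f=0$ is then smooth along the line $x_0=x_3=0$.

Otherwise we may assume $c|_{x_1=0}=x_2x_3^2$. After changing $x_0$,
\[
f=x_2(x_0x_1+x_3^2)+x_1q'(x_1,x_3),
\]
where $q'$ is not a multiple of $x_1^2$. On the conic $(x_0,x_1,x_3)=(-1,t^2,t)$, the form $x_1q'$ becomes $t^4q'(t,1)$, which vanishes to order $4$ or $5$ at $t=0$. We conclude as in Case 1.

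\medskip
\noindent{\bf Case 3:} {\em $q=x_1^2$.}
Let $x_2=0$ be a simple root of $c|_{x_1=0}$. Then $x_2x_3^2$ appears in $c$, and $x_3^3$ does not. Adding a multiple of $x_1$ to $x_2$ removes the monomial $x_1x_3^2$, and changing $x_0$ removes the multiples of $x_1^2$. We are left with $f=x_0x_1^2+x_2q'$, where $q'(0,0,1)\neq0$. This surface is smooth along the line $x_0=x_2=0$.
\end{proof}

\begin{lem}\label{lem:conic}
Suppose that $Y=V(f)$ contains a line $l\subset Y_\reg$. Then $f$ equals $g_0$ or $g_1$ in suitable coordinates, or some hyperplane section of $Y$ contains a smooth conic in its smooth locus.
\end{lem}

\begin{proof}
Let $l=V(v,z,w)$. The derivatives of $f$ restrict to a base point free system of quadrics on $l$. This system is either complete or a pencil spanned by two squares. So, with $u=(x,y)^t$, we can write
\[
f=u^t\Sigma u+2u^tq+c,\qquad \Sigma=\begin{pmatrix}z&\delta v\\ \delta v&w\end{pmatrix},\quad\delta\in\{0,1\},
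\]
where $q$ is a column of two quadrics and $c$ is a cubic, all in $v,z,w$. The conics residual to $l$ have discriminant $\Delta=c\det\Sigma-q^t\operatorname{adj}(\Sigma)q$.

Suppose $\Delta\neq0$. A general hyperplane section $S\supset l$ is smooth along $l$, and its general residual conic $\gamma$ is smooth. At the points of $\gamma\setminus l$ the plane section $l\cup\gamma$ is smooth, hence so is $S$.

Suppose $\Delta=0$. Along the reduced conic $\det\Sigma=0$, the symmetric matrix $\operatorname{adj}(\Sigma)$ has rank at most $1$ and $q^t\operatorname{adj}(\Sigma)q=0$. So $\operatorname{adj}(\Sigma)q$ vanishes there, and it equals $(\det\Sigma)u_0$ for a column $u_0$ of linear forms. Then $q=\Sigma u_0$ and $c=u_0^t\Sigma u_0$. Thus $f=(u+u_0)^t\Sigma(u+u_0)$, which is $g_0$ or $g_1$ in suitable coordinates.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A} in characteristic different from $2$}

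Smoothness and the dimension are given by Corollary \ref{cor:smooth}, and rank $1$ is excluded by Lemma \ref{lem:basic}. Let $R$ be the set of those $r$ with $\MMM_r(Y)\neq\emptyset$. It is closed under addition by Lemma \ref{lem:sum}. Since every cubic threefold contains a line, $3\in R$ by Proposition \ref{prop:rank3}.

(i) The set $R$ contains all positive multiples of $3$. By Proposition \ref{prop:div}, there are no Ulrich bundles of other ranks.

(ii) Rank $2$ is excluded by Proposition \ref{prop:g0}. The line $l=V(v,z,w)$ lies in the smooth locus of $V(g_0)$. Apply Lemma \ref{lem:line} to a stable Ulrich bundle of rank $3$ which is trivial on $l$. We get a stable Ulrich bundle of rank $4$ whose restriction to $l$ has at most one summand $\O_l(1)$. By Lemma \ref{lem:basic}(i), this restriction has a summand $\O_l$. A second application of Lemma \ref{lem:line} gives rank $5$. Hence $R$ contains $3$, $4$, $5$, and so all $r\geq3$.

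(iii) By Lemmas \ref{lem:forms} and \ref{lem:conic}, $f$ degenerates to the equation of one of the cubics in Proposition \ref{prop:rank2}. By Proposition \ref{prop:open}, $2\in R$. Hence $R$ contains all $r\geq2$.\qed

\section{Isolated singularities and irreducibility}\label{sec:isolated}

In this section $Y=V(f)$ has at most isolated singularities, and the characteristic is again arbitrary. We degenerate $Y$ to the cone over a smooth hyperplane section and keep track of the bundles $F_\gamma$ of Proposition \ref{prop:rank2}(1). Their second Chern classes remember the conic $\gamma$, and this will disconnect the moduli space.

\subsection{Bundles attached to conics}

\begin{prop}\label{prop:gamma}
Let $S\subset Y$ be a smooth hyperplane section, $\gamma\subset S$ a smooth conic, and $l\subset S$ a line disjoint from $\gamma$. There is a stable Ulrich bundle $F$ of rank $2$ on $Y$ which is trivial on $l$ and satisfies
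\[
c_2(F)\cdot D=\gamma\cdot D|_S\qquad\text{for all }D\in\Cl(Y).
\]
\end{prop}

\begin{proof}
Consider first the cone $Y_0$ over $S$, with vertex $o$, and the bundle $F_\gamma$ with its matrix $M$. Suppose that $F_\gamma$ is not trivial on the ruling through $p\in S$. Then $F_\gamma(1)$ has a trivial quotient on this ruling, so $M(o)$ and $M(p)$ have a common non-zero kernel vector. It lies in $\langle e_5,e_6\rangle$, hence $b_1(p)$ and $b_2(p)$ are dependent, and $p\in\gamma$. By Lemma \ref{lem:plane}, $F_\gamma$ is therefore trivial on the plane over any line of $S$ disjoint from $\gamma$.

Since $Y_0\setminus\{o\}$ is a line bundle over $S$, restriction identifies $\Cl(Y_0)$ with $\Pic(S)$. We have just seen that the linear function $D\mapsto c_2(F_\gamma)\cdot D$ vanishes on the ten lines disjoint from $\gamma$, and these span $\gamma^\perp$. Its value on $H$ is $2$, because $\chi(F_\gamma|_S)=0$. So it is intersection with $\gamma$.

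Now choose coordinates with $S=Y\cap V(v)$, and put $Y_\eps=V(f(\eps v,x,y,z,w))$. For $\eps\neq0$, rescaling $v$ gives an isomorphism $Y_\eps\cong Y$ which is the identity on $S$. By Proposition \ref{prop:open}, $F_\gamma$ extends to a family of stable Ulrich bundles, trivial on $l$, over a connected \'etale neighbourhood of $\eps=0$. A Weil divisor $D$ on $Y$ spreads out to a family $D_\eps$. The $Y_\eps$ are smooth along $S$, so $D_0|_S=D|_S$ in $\Pic(S)$. The degree of $c_2$ on $D_\eps$ is constant \cite[Sect.~10.2]{Fu}, and the formula follows.
\end{proof}

We can now complete the proof of Theorem \ref{thm:A}. A general hyperplane section $S$ is smooth, so it is the blow-up of $\PP^2$ at six points. Let $E_1,\ldots,E_6$ be the exceptional lines, and let $\gamma_i$ be the strict transform of a general line through the $i$-th point. It is a smooth conic, disjoint from $E_j$ for $j\neq i$. Proposition \ref{prop:gamma} gives a stable Ulrich bundle of rank $2$ which is trivial on a line in $Y_\reg$. Lemma \ref{lem:line} then gives rank $3$, and Lemma \ref{lem:sum} gives all $r\geq2$. Smoothness and the dimension follow from Corollary \ref{cor:smooth}.\qed

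\subsection{Proof of Theorem \ref{thm:B}}

(i) By Proposition \ref{prop:open}, the map from $\U_r^s$ to the space of non-zero cubic forms is smooth, hence open. So the preimage of the set of smooth cubics is dense. Over that set the fibres are non-empty by Theorem \ref{thm:A} and irreducible by \cite[Thm.~1.4]{FP}. Therefore $\U_r^s$ is irreducible.

(ii) The threefold $Y$ is normal, and $\Cl(Y)\neq\ZZ H$. For a general hyperplane section $S$ of a normal complex projective threefold, restriction of class groups is injective \cite[Thm.~1]{RS}. As $H$ is primitive in $\Pic(S)$, there is $D\in\Cl(Y)$ such that $D|_S$ is not proportional to $H$. The roots of $\Pic(S)$ span $H^\perp$, and each of them is $E_1-E_2$ for some presentation of $S$ as a blow-up. So we can choose the presentation in such a way that
\[
\gamma_1\cdot D|_S\neq\gamma_2\cdot D|_S.
\]

The number $c_2(F)\cdot D$ is locally constant on $\MMM_r(Y)$. Proposition \ref{prop:gamma} gives two stable Ulrich bundles $F_1,F_2$ of rank $2$, both trivial on $l=E_3$, for which this number is different. This settles $r=2$. For $r=3$, apply Lemma \ref{lem:line} to $F_1$ and $F_2$, with the same line $l$. For $r\geq4$, apply Lemma \ref{lem:sum} to $F_1\oplus G$ and $F_2\oplus G$, with the same $G\in\MMM_{r-2}(Y)$. All first Chern classes vanish, so in each case the two values of $c_2\cdot D$ change by the same amount and remain different. Hence $\MMM_r(Y)$ is disconnected.\qed

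\end{document}
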